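# Positive embeddings of Schur functions into types B/C/D: rigidity and the Hausdorff moment problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kleber studied ring homomorphisms that send every Schur function to a nonnegative, dominance-triangular combination of universal symplectic characters. He showed that exactly two of them are integral and respect parity. We show that triangularity is needed only at the partitions $(1)$ and $(1,1)$. We then remove integrality: the solutions respecting parity are parametrized by the probability measures on $[0,1]$, and Kleber's two are the point masses at the endpoints. If instead we keep integrality and prescribe only that $s_1\mapsto sp_1$, there are exactly eight solutions. Without parity, no finite system of polynomial inequalities describes the solutions, even within a five-parameter family.

## 1. Introduction

Let $\Lambda$ be the algebra of symmetric functions over $\mathbb R$. We follow [M], except that the power sums are written $\psi_k$. Let $v_\lambda=sp_\lambda$ be the universal symplectic characters of Koike and Terada [KT]. They form a basis of $\Lambda$ with the following properties:

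- $v_\lambda=s_\lambda+(\text{terms of lower degree})$.
- The structure constants are nonnegative integers. They are the stable tensor product multiplicities of types $B$, $C$ and $D$.
- $v_1v_\lambda=\sum v_\mu$, summed over all $\mu$ obtained from $\lambda$ by adding or removing one box.

A *homomorphism* is a unital $\mathbb R$-algebra map $f:\Lambda\to\Lambda$. Write $f(s_\lambda)=\sum_\mu m_{\lambda\mu}v_\mu$. We say that $f$

- is *positive* if all $m_{\lambda\mu}\ge0$;
- is *integral* if all $m_{\lambda\mu}\in\mathbb Z$;
- *respects parity* if $m_{\lambda\mu}=0$ whenever $|\lambda|-|\mu|$ is odd;
- is *triangular at $\lambda$* if $f(s_\lambda)=v_\lambda+\sum_{\mu<\lambda}m_{\lambda\mu}v_\mu$.

Here $\mu\le\lambda$ means that $\mu_1+\dots+\mu_k\le\lambda_1+\dots+\lambda_k$ for all $k$.

For a real power series $p(x)=1+a_1x+a_2x^2+\cdots=\exp\sum_{k\ge1}\gamma_kx^k/k$, put
$$\kappa_p=\prod_i p(x_i)\prod_{i<j}(1-x_ix_j)^{-1}.$$
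Call $p$ *$\kappa$-positive* if $\kappa_p$ is Schur positive. Let $f_p$ be the homomorphism $\psi_k\mapsto\psi_k+\gamma_k$; equivalently, $h_n\mapsto h_n+a_1h_{n-1}+\dots+a_n$. By [K, Theorem 2.1],
$$f_p(s_\lambda)=\sum_{\mu\subseteq\lambda}\langle\kappa_p,s_{\lambda/\mu}\rangle\,v_\mu .\tag{1}$$
So $f_p$ is triangular at every $\lambda$, and it is positive exactly when $p$ is $\kappa$-positive.

### Previous results

**Theorem (Kleber [K]).** *Let $f$ be positive and triangular at every partition.*

*(a) Then $f=f_p$ for a $\kappa$-positive $p$.*

*(b) If $f$ is also integral and respects parity, then $p=1$ or $p=1/(1-x^2)$.*

I know of no later strengthening of this classification. Subsequent work such as [CK, S] relates the two maps in (b) to minimal affinizations.

Kleber asked for a characterization of the $\kappa$-positive series [K, Problem 1], and remarked that possibly no finite set of conditions suffices. He observed that the Edrei–Thoma series $e^{\gamma x}\prod(1+\alpha_ix)/\prod(1-\beta_ix)$, with nonnegative summable parameters, are $\kappa$-positive. He also showed that $p\mapsto 1/((1-x^2)p(-x))$ preserves $\kappa$-positivity.

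Further examples come from explicit Littlewood identities. Ishikawa and Wakayama [IW2] expanded $\kappa_p$ for $p=1/((1-\alpha x)(1-\beta x))$. Albion [A] did so for $p=(1-x^2)^{-1/2}$ and two $q$-analogues.

### New results

**Theorem A.** *Let $f$ be positive and triangular at $(1)$ and $(1,1)$; that is,*
$$f(s_1)\in v_1+\mathbb R,\qquad f(s_{11})\in v_{11}+\mathbb Rv_1+\mathbb R .$$
*Then $f=f_p$ for a $\kappa$-positive $p$.*

Neither condition can be dropped. The involution $\omega:s_\lambda\mapsto s_{\lambda'}$ is positive and satisfies only the first. The substitution $u\mapsto u(1,v_{11},0,0,\dots)$ is positive and satisfies only the second.

**Theorem B.** *A series $p$ with $a_1=0$ is $\kappa$-positive if and only if*
$$p(x)=\int_0^1\frac{d\eta(t)}{1-tx^2}\tag{2}$$
*for a Borel probability measure $\eta$ on $[0,1]$.*

*Consequently, $\eta\mapsto f_p$ is a bijection from these measures onto the positive homomorphisms with $f(s_1)=v_1$ and $f(s_{11})\in v_{11}+\mathbb R$. These are exactly the positive homomorphisms that are triangular everywhere and respect parity.*

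This solves Kleber's Problem 1 under his parity assumption. For $p$ as in (2), formula (1) gives
$$f_p(s_{11})=v_{11}+1-\int_0^1t\,d\eta(t).\tag{3}$$
So integrality of this one constant term forces $\eta=\delta_0$ or $\eta=\delta_1$, which recovers Kleber's part (b). As another example, beta distributions show that $\prod_i(1-x_i^2)^{-\alpha}\prod_{i<j}(1-x_ix_j)^{-1}$ is Schur positive exactly when $0\le\alpha\le1$.

**Theorem C.** *There are exactly eight positive integral homomorphisms with $f(s_1)=v_1$. The map $f\mapsto f(s_{11})$ is a bijection from them onto the eight subsums of $v_2+v_{11}+1$.*

The last theorem concerns series without the parity condition.

**Theorem D.**

1. *Let $p$ be holomorphic and zero-free on a neighbourhood of the closed unit disc. Suppose that $|p(z)|^2=\sum_{k\ge0}u_k|1+z|^{2k}$ for $|z|=1$, with all $u_k\ge0$. Then $p$ is $\kappa$-positive.*
2. *The set $\mathcal K\subset\mathbb R^5$ of coefficient vectors for which*
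$$\frac{1+r_1x+r_2x^2}{1+q_1x+q_2x^2+q_3x^3}$$
*is $\kappa$-positive is not semialgebraic. It is not definable in any o-minimal expansion of the real field.*
3. *For every integer $N\ge6$, the polynomial $1+Nx+4x^2+x^3$ is $\kappa$-positive and has non-real roots.*

Part 2 confirms Kleber's suspicion about finite sets of conditions. It does not exclude other kinds of description, and we do not parametrize all $\kappa$-positive series with $a_1>0$. Part 3 gives integer examples outside the families listed in [K], whose zeros and poles are all real.

## 2. Proof of Theorem A

As in [K], we compare $f$ with some $f_p$ in the highest degree where they differ. The following lemma replaces the triangularity assumption.

Let $\lambda$ have $\ell\ge1$ rows. Put $n=\lambda_1+\ell-1$ and $\lambda^\circ=(\lambda_2-1,\dots,\lambda_\ell-1)$. In the Jacobi–Trudi matrix $(h_{\lambda_i-i+j})$, the top right entry is $h_n$, and all other entries have smaller index. Hence
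$$s_\lambda=(-1)^{\ell-1}h_ns_{\lambda^\circ}+R_\lambda,\qquad s_{\lambda^\circ},R_\lambda\in\mathbb R[h_1,\dots,h_{n-1}].\tag{4}$$

**Lemma 1.** *Let $n\ge3$, and let $g\in\Lambda$ be homogeneous of degree at least $2$. Suppose that*
$$(-1)^{\ell(\lambda)-1}\langle g\,s_{\lambda^\circ},s_\mu\rangle\ge0$$
*whenever $\lambda_1+\ell(\lambda)-1=n$ and $\mu\not\subseteq\lambda$. Then $g=0$.*

*Proof.* Write $g=\sum g_\nu s_\nu$. The hooks $(n-j,1^j)$, $0\le j<n$, have $\lambda^\circ=\emptyset$. So if $g_\nu<0$, then $\nu$ lies in every such hook with $j$ even. If $g_\nu>0$, then $\nu$ lies in every such hook with $j$ odd. Also, the choice $\lambda=(n-1,n-1)$ gives
$$\langle g\,h_{n-2},s_\mu\rangle\le0\qquad\text{for }\mu\not\subseteq(n-1,n-1).\tag{5}$$

Let $n$ be odd. If $g_\nu<0$, then $\nu\subseteq(n)\cap(1^n)=(1)$, which is impossible. So $g$ is Schur positive. Suppose $g_\nu>0$. If $\nu_1\ge2$, take $\mu=(\nu_1+n-2,\nu_2,\dots)$. If $\nu=(1^r)$, where $r\ge2$, take $\mu=(n-2,1^r)$. In both cases Pieri's rule contradicts (5).

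Let $n$ be even. Now $g_\nu<0$ forces $\nu\subseteq(n)\cap(2,1^{n-2})=(2)$, and $g_\nu>0$ forces $\nu\subseteq(n-1,1)\cap(1^n)=(1,1)$. Thus $g=bs_{11}-as_2$ with $a,b\ge0$. Taking $\mu=(n-2,1,1)$ in (5) gives $b\le0$. Taking $\lambda=(2^{n-1})$ and $\mu=(3,1^{n-3})$ gives $0\le\langle g\,e_{n-2},s_\mu\rangle=-a$. ∎

Now let $f$ be as in Theorem A.

**Step 1: $f$ does not raise degrees.** We have $s_1^n=\sum_{|\lambda|=n}d_\lambda s_\lambda$ with all $d_\lambda>0$, and $f(s_1)^n$ has degree $n$. Positivity excludes cancellation in $\sum d_\lambda f(s_\lambda)$. Hence $\deg f(s_\lambda)\le|\lambda|$.

**Step 2: $f$ is the identity in top degree.** For $u$ homogeneous of degree $n$, let $\bar f(u)$ be the degree $n$ component of $f(u)$. This defines a graded homomorphism, and $\bar f(s_\lambda)=\sum_{|\mu|=|\lambda|}m_{\lambda\mu}s_\mu$ is Schur positive. By hypothesis $\bar f$ fixes $e_1$ and $e_2$, and hence $h_1$ and $h_2$.

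Suppose that $n\ge3$ and that $\bar f$ fixes $h_1,\dots,h_{n-1}$. Put $g=\bar f(h_n)-h_n$. By (4),
$$\bar f(s_\lambda)=s_\lambda+(-1)^{\ell(\lambda)-1}g\,s_{\lambda^\circ}\qquad\text{when }\lambda_1+\ell(\lambda)-1=n.$$
Lemma 1 gives $g=0$. By induction, $\bar f$ is the identity.

**Step 3: the leading discrepancy is a derivation.** Write $f(\psi_k)=\psi_k+\gamma_k+g_k$, where $\gamma_k\in\mathbb R$ and $g_k$ has zero constant term and degree less than $k$. Put $p=\exp\sum\gamma_kx^k/k$. We must show that all $g_k$ vanish.

Suppose not, and let $d=\min\{k-\deg g_k:g_k\ne0\}\ge1$. Let $D$ be the derivation of $\Lambda$ that sends $\psi_k$ to the component of $g_k$ of degree $k-d$. Then $D\neq0$, it lowers degrees by $d$, and it kills $\psi_1,\dots,\psi_d$.

Expanding monomials in the $\psi_k$ shows that, for homogeneous $u$,
$$f(u)-f_p(u)=Du+(\text{terms of degree}<\deg u-d).$$
With (1) this gives
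$$0\le m_{\lambda\mu}=\langle\kappa_p,s_{\lambda/\mu}\rangle+\langle Ds_\lambda,s_\mu\rangle\qquad\text{when }|\mu|=|\lambda|-d .$$
There are only finitely many skew Schur functions of degree $d$, and $s_{\lambda/\mu}=0$ for $\mu\not\subseteq\lambda$. Therefore:

(i) the numbers $\langle Ds_\lambda,s_\mu\rangle$ are bounded below;

(ii) they are nonnegative when $\mu\not\subseteq\lambda$.

**Step 4: identifying $D$.** Let $L$ be the derivation with $Lh_k=(k-d)h_{k-d}$, where $h_j=0$ for $j<0$. We claim that $Ls_\lambda$ involves only $s_\mu$ with $\mu\subseteq\lambda$.

Apply $L$ to the Jacobi–Trudi determinant. Split the factor arising from the $(i,j)$ entry as $(\lambda_i-i)+(j-d)$. This gives
$$Ls_\lambda=\sum_i(\lambda_i-i)X_i+\sum_j(j-d)Y_j .$$
Here $X_i$ is the determinant with all indices in row $i$ lowered by $d$, and $Y_j$ is the determinant with all indices in column $j$ lowered by $d$. Sorting rows shows that $X_i$ is $0$ or $\pm s_\mu$ with $\mu\subseteq\lambda$. Sorting columns shows that $Y_j$ is $0$ or $\pm s_{\lambda/\nu}$ for a partition $\nu$. This proves the claim.

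Write $Dh_{d+1}=\beta h_1$. The derivation $D'=D-\beta L$ kills $h_1,\dots,h_{d+1}$, and by the claim it satisfies (ii). Suppose it kills $h_1,\dots,h_{n-1}$, where $n\ge d+2$. Then $g=D'h_n$ is homogeneous of degree $n-d\ge2$. By (4), $D's_\lambda=(-1)^{\ell(\lambda)-1}g\,s_{\lambda^\circ}$ when $\lambda_1+\ell(\lambda)-1=n$. Lemma 1 gives $g=0$. By induction, $D=\beta L$.

**Step 5: $\beta=0$.** By (i), it suffices to show that the numbers $\langle Ls_\lambda,s_\mu\rangle$ are unbounded in both directions. They are unbounded above because $Lh_k=(k-d)h_{k-d}$.

If $d=1$, then $L$ acts on $H(x)=\sum h_kx^k$ as $x^2\partial_x$. It therefore acts in the same way on $1/H(x)=\sum(-1)^ke_kx^k$. So $Le_k=-(k-1)e_{k-1}$.

If $d\ge2$ and $k>d$, apply $L$ to $s_{(k,k)}=h_k^2-h_{k+1}h_{k-1}$:
$$Ls_{(k,k)}=2(k-d)h_kh_{k-d}-(k+1-d)h_{k-1}h_{k+1-d}-(k-1-d)h_{k+1}h_{k-1-d}.$$
By Pieri's rule, the coefficient of $s_{(k-1,k+1-d)}$ is $-(k+1-d)$.

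In both cases the numbers are unbounded below. So $D=0$, a contradiction. Hence $f=f_p$, and $p$ is $\kappa$-positive by (1). ∎

## 3. A translation-invariant Pfaffian criterion

Let $A$ be a real skew-symmetric matrix indexed by an interval of integers. Write $A_I$ for its principal submatrix on $I$, with indices in increasing order. Call $A$ *Pf-positive* if $\operatorname{Pf}A_I\ge0$ for every finite $I$ of even size. This property is preserved by positive scalar multiples and by entrywise limits.

On any interval, let $J$ be the matrix with $J_{i,i+1}=1=-J_{i+1,i}$ and all other entries zero. For $K=\{k_1<\dots<k_{2n}\}$, the Pfaffian $\operatorname{Pf}J_K$ is $1$ if $k_{2i}=k_{2i-1}+1$ for all $i$, and is $0$ otherwise.

We use three standard facts.

**(P1)** The minor summation formula [IW1] states that, for finite matrices,
$$\operatorname{Pf}(BAB^{\mathsf T})_I=\sum_{|K|=|I|}\det B_{I,K}\operatorname{Pf}A_K .$$

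**(P2)** If $A$ is Pf-positive and $c\ge0$, then $A+cJ$ is Pf-positive. Indeed, add $c$ at position $(k,k+1)$ and $-c$ at position $(k+1,k)$. This increases $\operatorname{Pf}A_I$ by $c\operatorname{Pf}A_{I\setminus\{k,k+1\}}$ if $k,k+1\in I$, and leaves it unchanged otherwise. Repeat for each $k$.

**(P3)** If $A$ is finite, invertible and Pf-positive, then so is $A^\vee=\big((-1)^{i+j}(A^{-1})_{ij}\big)$. This follows from Jacobi's identity for Pfaffians,
$$\operatorname{Pf}(A^{-1})_I=(-1)^{\sum_{i\in I}i}\,\frac{\operatorname{Pf}A_{I^c}}{\operatorname{Pf}A},$$
which gives $\operatorname{Pf}(A^\vee)_I=\operatorname{Pf}A_{I^c}/\operatorname{Pf}A$.

Write $u(p)$ for the image of $u\in\Lambda$ under $h_k\mapsto a_k$, so that $\psi_k(p)=\gamma_k$. Set $a_0=1$ and $a_k=0$ for $k<0$. Let $\mathcal E$ be the set of partitions whose columns all have even length. Littlewood's identity $\kappa_1=\sum_{\mu\in\mathcal E}s_\mu$ and the Cauchy identity give
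$$c_\lambda:=\langle\kappa_p,s_\lambda\rangle=\sum_{\mu\in\mathcal E}s_{\lambda/\mu}(p).$$

Let $T=(a_{i-j})$. For $\ell(\lambda)\le2n$, put $I_n(\lambda)=\{\lambda_i+2n-i:1\le i\le2n\}$. Every $2n$-element subset of $\mathbb N=\{0,1,\dots\}$ has this form. Jacobi–Trudi gives $\det T_{I_n(\lambda),I_n(\mu)}=s_{\lambda/\mu}(p)$. Moreover, $\operatorname{Pf}J_{I_n(\mu)}$ is $1$ for $\mu\in\mathcal E$ and $0$ otherwise. So (P1), with indices in $\mathbb N$, gives
$$c_\lambda=\operatorname{Pf}A^+_{I_n(\lambda)},\qquad A^+_{ij}=\sum_{m\ge0}(a_{i-m}a_{j-m-1}-a_{i-m-1}a_{j-m})\quad(i,j\in\mathbb N).\tag{6}$$
Thus $p$ is $\kappa$-positive if and only if $A^+$ is Pf-positive.

For a continuous function $F$ on the unit circle, let $M[F]$ be the $\mathbb Z\times\mathbb Z$ matrix whose $(i,j)$ entry is the Fourier coefficient of $z^{j-i}$ in $F$. Then $M[F]M[G]=M[FG]$ and $M[F]^{\mathsf T}=M[F(1/z)]$. For real-valued $\Phi$ with $\Phi(z)=\Phi(1/z)$, put
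$$A[\Phi]=M[(z-z^{-1})\Phi].$$
This is a real skew-symmetric matrix, and $A[1]=J$.

**Proposition 2.** *Let $p$ be holomorphic and zero-free on a neighbourhood of the closed unit disc. Then $p$ is $\kappa$-positive if and only if $A[|p|^2]$ is Pf-positive.*

The "if" direction uses a Szegő-type limit, in the spirit of Bump–Diaconis [BD] and Dehaye [D].

*Proof.* With indices in $\mathbb Z$ we have $T=M[p(1/z)]$, so
$$A[|p|^2]=TJT^{\mathsf T}=T^{\mathsf T}JT .$$
By (6), $A^+_{i+N,j+N}\to(TJT^{\mathsf T})_{ij}$ as $N\to\infty$. This proves "only if".

For the converse, fix $\lambda$. We first show that $\sum_\mu s_{\mu/\lambda}(p)$ converges absolutely. Since $\log p$ is holomorphic near the closed disc, the $\gamma_k$ decay exponentially. So the series
$$\sum_\nu s_\nu(p)^2y^{|\nu|}=\exp\sum_k\gamma_k^2y^k/k$$
has radius of convergence greater than $1$. Hence $|s_\nu(p)|\le Cr^{|\nu|}$ for some $C$ and some $r<1$.

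Now $s_{\mu/\lambda}=\sum_\nu\langle s_\lambda s_\nu,s_\mu\rangle s_\nu$. Since $s_1^{|\lambda|}-s_\lambda$ is Schur positive, Pieri's rule gives
$$\sum_\mu\langle s_\lambda s_\nu,s_\mu\rangle\le(|\lambda|+|\nu|+1)^{|\lambda|}.$$
The number of partitions of $k$ grows subexponentially, so absolute convergence follows.

The rows of $T^{\mathsf T}$ indexed by $I_n(\lambda)$ are supported in $\mathbb N$. Truncate them to the columns $0,\dots,N$, apply (P1), and let $N\to\infty$. This gives
$$\operatorname{Pf}(T^{\mathsf T}JT)_{I_n(\lambda)}=\sum_{\mu\in\mathcal E,\ \ell(\mu)\le2n}s_{\mu/\lambda}(p).\tag{7}$$

Comparing coefficients of $s_\lambda(y)$ in $\kappa_1(x,y)=\kappa_1(x)\kappa_1(y)\prod_{i,j}(1-x_iy_j)^{-1}$ gives the skew Littlewood identity
$$\sum_{\mu\in\mathcal E}s_{\mu/\lambda}=\kappa_1\sum_{\nu\in\mathcal E}s_{\lambda/\nu}.$$
Also $\kappa_1=\exp\sum_k(\psi_k^2-\psi_{2k})/(2k)$. Specialize in each degree and sum over the degrees. As $n\to\infty$, the right side of (7) then tends to $Zc_\lambda$, where
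$$Z=\exp\sum_k\frac{\gamma_k^2-\gamma_{2k}}{2k}\in(0,\infty).$$
If $A[|p|^2]$ is Pf-positive, the left side of (7) is nonnegative for every $n$. Hence $c_\lambda\ge0$. ∎

## 4. Proof of Theorem B

### Necessity

**Lemma 3.** *Let $(y_k)_{k\ge0}$ be real. Suppose that $\det(y_{i+j_s})_{0\le i<n,\,1\le s\le n}\ge0$ for all $n$ and all $0\le j_1<\dots<j_n$. Then the Hankel matrix $(y_{i+j})$ is positive semidefinite.*

*Proof.* Let $\Delta_n=\det(y_{i+j})_{0\le i,j<n}$, with $\Delta_0=1$. If all $\Delta_n>0$, we are done. Otherwise choose $n\ge0$ with $\Delta_0,\dots,\Delta_n>0$ and $\Delta_{n+1}=0$.

Define a linear functional on $\mathbb R[t]$ by $\mathcal L(t^k)=y_k$. There is a monic $q$ of degree $n$ with $\mathcal L(qt^j)=0$ for $j<n$. It also satisfies $\mathcal L(qt^n)=\Delta_{n+1}/\Delta_n=0$.

Suppose that $\mathcal L(qt^k)=c\ne0$ for some $k$, and take $k$ minimal. Then $k\ge n+1$. Consider the minor with rows $0,\dots,n+1$ and columns $0,\dots,n-1,k-1,k$. Unitriangular row operations replace its last two rows by $(\mathcal L(qt^j))_j$ and $(\mathcal L(qt^{j+1}))_j$. So the minor equals
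$$\Delta_n\det\begin{pmatrix}0&c\\c&*\end{pmatrix}=-c^2\Delta_n<0,$$
a contradiction.

Hence $\mathcal L$ vanishes on all multiples of $q$. If $r$ is the remainder of $u$ modulo $q$, then $\mathcal L(u^2)=\mathcal L(r^2)$. This is nonnegative because $\deg r<n$ and $\Delta_1,\dots,\Delta_n>0$. ∎

Let $p$ be $\kappa$-positive with $a_1=0$. Then $f_p(s_1)=v_1$. For odd $n$, the expansion of $v_1^n$ does not contain $v_\emptyset$. Positivity then gives $c_\lambda=m_{\lambda\emptyset}=0$ for $|\lambda|=n$. In particular $a_n=c_{(n)}=0$, so $p$ is even.

Put $b_k=a_{2k}$. Formula (6) shows that $A^+_{ij}=0$ when $i+j$ is even, and that
$$A^+_{2i,2j+1}=\sum_{m=0}^{i}(b_{i-m}-b_{i-m-1})\,b_{j-m},\qquad A^+_{1,2k+2}=b_k-b_{k+1}.\tag{8}$$
Given $0\le j_1<\dots<j_n$, take
$$I=\{0,2,\dots,2n-2\}\cup\{2(j_s+n-1)+1:1\le s\le n\}.$$
All its even elements precede all its odd elements. Therefore
$$\operatorname{Pf}A^+_I=(-1)^{\binom n2}\det\big(A^+_{2i,\,2(j_s+n-1)+1}\big)=(-1)^{\binom n2}\det(b_{j_s+n-1-i})=\det(b_{i+j_s}),$$
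where $0\le i<n$ and $1\le s\le n$. The second equality removes the unitriangular factor $(b_{i-m}-b_{i-m-1})_{i,m}$ in (8). The third reverses the order of the rows.

These determinants are thus nonnegative. Lemma 3 applies to both $(b_k)$ and $(b_{k+1})$, so $(b_{i+j})$ and $(b_{i+j+1})$ are positive semidefinite. By Stieltjes' theorem [ST], this is equivalent to the existence of a positive measure $\eta$ on $[0,\infty)$ with $b_k=\int t^k\,d\eta$ for all $k$.

The mass of $\eta$ is $b_0=1$. The second formula in (8) gives $b_k\le1$ for all $k$, so $\eta$ is supported in $[0,1]$. This proves (2).

### Sufficiency

Let $\mathcal S$ be the set of nonzero rational functions
$$\phi(\sigma)=c+\sum_{i=1}^n\frac{w_i}{\sigma+\theta_i},\qquad c\ge0,\quad w_i>0,\quad0\le\theta_1<\dots<\theta_n .$$
The next proof runs Stieltjes' continued fraction algorithm on matrices, using (P2) and (P3).

**Lemma 4.** *If $\phi\in\mathcal S$ has no pole at $0$, then $A[\phi(2-z^2-z^{-2})]$ is Pf-positive.*

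*Proof.* Let $J_N$ be the matrix $J$ on $\{-N+1,\dots,N\}$. Its Pfaffian is $1$ and its norm is at most $2$. So $Q=-J_N^2=J_N^{\mathsf T}J_N$ has spectrum in $(0,4]$.

We first show that the skew-symmetric matrix $J_N\phi(Q)$ is Pf-positive for every $\phi\in\mathcal S$. Give $\phi$ weight $2n$ if it has no pole at $0$, and weight $2n-1$ if it has one. We use induction on the weight. In weight $0$ the matrix is $cJ_N$, which is Pf-positive.

Let $n\ge1$. By (P2) we may assume $c=0$. Then $\phi$ has exactly $n-1$ zeros, one between each pair of consecutive poles. Each zero $\zeta$ satisfies $\zeta<0$ and $\phi'(\zeta)<0$. Put
$$\phi^*(\sigma)=\frac1{\sigma\phi(\sigma)} .$$
This function has the following properties:

- At infinity it tends to $1/\sum w_i>0$.
- At each zero $\zeta$ of $\phi$ it has a simple pole, with residue $1/(\zeta\phi'(\zeta))>0$.
- At $0$ it is regular if $\theta_1=0$. Otherwise it has a simple pole there, with residue $1/\phi(0)>0$.

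It has no other poles. So $\phi^*\in\mathcal S$, and its weight is one less than that of $\phi$.

By induction $B=J_N\phi^*(Q)$ is Pf-positive. It is invertible because $\phi^*>0$ on $(0,4]$. Conjugation by $\operatorname{diag}((-1)^i)$ negates $J_N$ and fixes $Q$, so
$$B^\vee=-B^{-1}=-J_N^{-1}Q\,\phi(Q)=J_N\phi(Q).$$
Now (P3) completes the induction.

Finally, for any continuous $\phi$ on $[0,4]$, the matrices $J_N\phi(-J_N^2)$ converge entrywise to $A[\phi(2-z^2-z^{-2})]$. For a polynomial $\phi$, each fixed entry agrees with its limit once $N$ is large. The general case follows by uniform approximation, since all these matrices have operator norm at most $2\max_{[0,4]}|\phi|$. This proves the lemma. ∎

First let $\eta$ have finite support $1>t_1>\dots>t_n>0$. The function $\int d\eta(t)/(y-t)$ has one zero $r_i$ in each interval $(t_{i+1},t_i)$. Therefore
$$p(x)=\frac{\prod_{i<n}(1-r_ix^2)}{\prod_{i\le n}(1-t_ix^2)},$$
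which is holomorphic and zero-free near the closed unit disc.

On the circle put $\sigma=2-z^2-z^{-2}$. Then
$$|1-tz^2|^2=t\,(\sigma+\theta(t)),\qquad\theta(t)=(1-t)^2/t .$$
The function $\theta$ is positive and decreasing on $(0,1)$. Thus
$$|p(z)|^2=C\,\frac{\prod_{i<n}(\sigma+\theta(r_i))}{\prod_{i\le n}(\sigma+\theta(t_i))},$$
where $C>0$ and $0<\theta(t_1)<\theta(r_1)<\theta(t_2)<\dots<\theta(t_n)$.

Interlacing makes all the residues positive. So this function of $\sigma$ lies in $\mathcal S$ and has no pole at $0$. By Lemma 4 and Proposition 2, $p$ is $\kappa$-positive.

Such measures are weakly dense among the probability measures on $[0,1]$. Each $c_\lambda$ is a polynomial in finitely many moments of $\eta$. Hence every series (2) is $\kappa$-positive.

### The statements about homomorphisms

Let $f$ be positive with $f(s_1)=v_1$ and $f(s_{11})\in v_{11}+\mathbb R$. These two conditions hold in particular if $f$ is triangular and respects parity. By Theorem A, $f=f_p$ with $p$ $\kappa$-positive. Since $f_p(s_1)=v_1+a_1$, we have $a_1=0$, so $p$ has the form (2).

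Conversely, for $p$ as in (2), $\kappa_p$ is Schur positive and has only terms of even degree. By (1), $f_p$ is positive, triangular everywhere, and respects parity. Distinct measures give distinct maps, since a measure on $[0,1]$ is determined by its moments. ∎

## 5. Proof of Theorem C

Let $f$ be positive and integral with $f(s_1)=v_1$. Then
$$f(s_2)+f(s_{11})=v_1^2=v_2+v_{11}+1,$$
so $f(e_2)=f(s_{11})$ is a subsum of the right side. Replacing $f$ by $f\circ\omega$ replaces this subsum by its complement. It therefore suffices to prove existence and uniqueness for the four subsums that omit $v_2$.

**Cases $f(e_2)=v_{11}+1$ and $f(e_2)=v_{11}$.** By Theorem B and (3), the only solutions come from $\eta=\delta_0$ and $\eta=\delta_1$, respectively. Both are integral by (1).

**Case $f(e_2)=0$.** For $n\ge2$, the function $e_2e_1^{n-2}-e_n$ is Schur positive. So positivity forces $f(e_n)=0$, which determines $f$. This homomorphism sends $s_{(n)}$ to $v_1^n$ and all other Schur functions to $0$. It is positive and integral.

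**Case $f(e_2)=1$.** Since $s_{22}=e_2^2-e_1e_3$, we have $f(s_{22})=1-v_1f(e_3)$. If $f(e_3)\ne0$, then $v_1f(e_3)$ contains some $v_\mu$ with $\mu\ne\emptyset$ and positive coefficient, contradicting positivity. So $f(e_3)=0$. As in the previous case, $f(e_n)=0$ for all $n\ge3$, which determines $f$.

It remains to show that this homomorphism is positive and integral. It kills $s_\lambda$ when $\ell(\lambda)>2$, and it sends $s_{(a,b)}$ to $U_{a-b}$, where
$$U_0=1,\qquad U_1=v_1,\qquad U_{n+1}=v_1U_n-U_{n-1}.$$

Consider walks on partitions that start at $\emptyset$ and add or remove one box at each step. Let $\mu^+$ be $\mu$ with one box added to its first row. Call a walk *good* if it has no three consecutive terms of the form $\mu,\mu^+,\mu$. Let $W_n$ be the sum of $v_{\text{endpoint}}$ over all good walks of length $n$.

The product $v_1W_n$ counts the one-step extensions of good walks of length $n$. An extension that is not good consists of a good walk of length $n-1$, ending at some $\mu$, followed by $\mu^+,\mu$. Every good walk of length $n-1$ arises exactly once in this way, because a step that adds a box cannot complete a forbidden triple.

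Hence $v_1W_n=W_{n+1}+W_{n-1}$ for $n\ge1$. Since $W_0=1$ and $W_1=v_1$, we get $U_n=W_n$. This is a nonnegative integer combination of the $v_\mu$. ∎

## 6. Proof of Theorem D

**Part 1.** The matrix $B=M[1+z]$ is bidiagonal with nonnegative entries, so all its minors are nonnegative. We have
$$A\big[u+|1+z|^2\Phi\big]=uJ+B\,A[\Phi]\,B^{\mathsf T}.$$
By (P1) and (P2), this is Pf-positive whenever $A[\Phi]$ is Pf-positive and $u\ge0$.

By induction on the degree, $A[\Phi]$ is Pf-positive whenever $\Phi$ is a polynomial in $|1+z|^2$ with nonnegative coefficients. The given series converges uniformly on the circle, because it converges at $z=1$. So $A[|p|^2]$ is Pf-positive, and Proposition 2 applies.

**Part 2.** For $\tau>0$ and $|y|<1$, put
$$G_\tau(y)=\sum_{k\ge0}(k-\tau)(k-\tau-1)y^k=\frac{2y^2-2\tau y(1-y)+\tau(\tau+1)(1-y)^2}{(1-y)^3}.$$
The numerator is a positive definite quadratic form in $y$ and $1-y$. For $0<\rho<1/4$, put $\Phi_{\tau,\rho}(z)=G_\tau(\rho|1+z|^2)$. This is a quotient of strictly positive cosine polynomials, of degrees at most $2$ and $3$.

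By the Fejér–Riesz theorem, there are real polynomials $r,q$ such that:

- $\deg r\le2$, $\deg q\le3$, and $r(0)=q(0)=1$;
- $r$ and $q$ have no zeros in the closed unit disc;
- on the circle, $|r/q|^2$ is a positive constant multiple of $\Phi_{\tau,\rho}$.

Call any such pair *associated* with $(\tau,\rho)$. This relation between $\tau$, $\rho$ and the five coefficients is first-order definable in the ordered field of real numbers.

If $\tau$ is an integer, all coefficients of $G_\tau$ are nonnegative. By Part 1, $r/q$ is then $\kappa$-positive for every $\rho$ and every associated pair.

If $\tau$ is not an integer, let $k=\lceil\tau\rceil$, so that $(k-\tau)(k-\tau-1)<0$. The Laurent polynomial $(z-z^{-1})(2+z+z^{-1})^j$ has leading term $z^{j+1}$, and its coefficients are at most $2\cdot4^j$ in absolute value. Hence, as $\rho\to0$,
$$A[\Phi_{\tau,\rho}]_{0,k+1}=(k-\tau)(k-\tau-1)\rho^k+O(\rho^{k+1}).$$
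This entry is a $2\times2$ principal Pfaffian, and it is negative for small $\rho$. By Proposition 2, no associated pair is then $\kappa$-positive.

We have shown that
$$\{\tau>0:\ \text{for every }\rho\in(0,\tfrac14),\text{ some pair associated with }(\tau,\rho)\text{ lies in }\mathcal K\}=\{1,2,3,\dots\}.$$
If $\mathcal K$ were semialgebraic, the Tarski–Seidenberg theorem would make the left side a finite union of points and intervals. The same conclusion would hold, by definition, if $\mathcal K$ were definable in an o-minimal expansion of the real field. Both are therefore impossible.

**Part 3.** We first show that $P=1+bx+ax^2$ is $\kappa$-positive whenever
$$0<a<1\quad\text{and}\quad b(1+a)\ge4a .$$
Multiplication by $1+\alpha x$ with $\alpha\ge0$ preserves $\kappa$-positivity, because $\prod_i(1+\alpha x_i)=\sum\alpha^ke_k$. This settles the case $b^2\ge4a$. Otherwise both roots have modulus $a^{-1/2}>1$, and on the circle
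$$|P(z)|^2=(1-b+a)^2+\big(b(1+a)-4a\big)|1+z|^2+a|1+z|^4 .$$
So Part 1 applies. In particular, there is an open set of $\kappa$-positive quadratics with non-real roots, as Kleber's computations suggested.

Given $N\ge6$, the intermediate value theorem provides $a\in(0,1)$ with $1/a+a(4-a)=N$. Put $b=a(4-a)$. Then $b(1+a)=a(4+3a-a^2)\ge4a$, and
$$1+Nx+4x^2+x^3=(1+x/a)(1+bx+ax^2).$$
So the cubic is $\kappa$-positive. Its derivative $N+8x+3x^2$ is positive on $\mathbb R$, so two of its roots are non-real. ∎
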